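\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{\large\bf Lepton--$W$ binding by the anomalous triple gauge vertex:\\
the first critical channel and its complex poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cG}{{\cal G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\maketitle

\begin{quote}
{\small Arbuzov deduced a light excited lepton of weak isospin $3/2$ from
the ladder Bethe--Salpeter equation with an anomalous triple $W$ vertex of
strength $\lambda$. We study this equation in all partial waves, with a
form factor on every boson leg and with any $W$ mass below the cut-off.
For $\lambda>0$ we prove that the first zero-mass solution appears at a
finite critical coupling and has $I=3/2$ and spin $1/2$. Solutions with
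$I=1/2$ and every higher spin follow at larger couplings. One of the two
critical wave functions has zero norm. We then solve the equation at small
nonzero total momentum. Near the critical coupling the amplitude has, in
place of a light fermion, two complex conjugate poles on the physical
sheet, which asymptotically obey $|{\rm Im}\,s|\ge|s|/2$. The same happens
for $\lambda<0$ with $I=1/2$. Given the CMS limit on $\lambda$, the
critical coupling for $I=3/2$ requires a cut-off above $66$ TeV.}
\end{quote}
\bigskip

Among the explanations offered for the high $Q^2$ events seen at HERA in
1997~\cite{HERA} was an excited lepton of weak isospin $I=3/2$, formed by
the lepton doublet and the $W$ triplet~\cite{Arb}. The excess is absent
from the final data~\cite{HERAfin}, but the dynamical claim of~\cite{Arb}
does not depend on it. Leptons with $I=3/2$~\cite{PS} are still considered
for the LHC, with couplings treated as free parameters~\cite{Bio}, whereas
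in~\cite{Arb} both the state and its coupling were derived from a
Bethe--Salpeter (BS) equation. That derivation sets the $W$ mass and the
total momentum to zero, keeps two spin $1/2$ structures, and uses the
cut-off only in the normalization integrals. Later work applied the same
vertex to $WW$ states~\cite{WW}. We know of no further analysis of the
lepton--$W$ equation.

In this note we remove these restrictions. We shall find that the quantum
numbers proposed in~\cite{Arb} are those of the first channel to become
critical, but that the critical solution continues to a pair of complex
poles and not to a light particle. Zero norms and complex eigenvalues are
known from scalar ladder models~\cite{Nak,Kauf}, and Ahlig and Alkofer
traced the complex eigenvalues of excited levels to crossings with
abnormal solutions~\cite{AA}. In the present case they affect the lowest
level, and their presence can be proved analytically.

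We begin with the equation. The interaction is~\cite{Hag,Arb}
\be
\Delta L=\frac{\lambda g}{6M_W^2}\,\epsilon^{abc}\,
W^a_{\mu\nu}W^b_{\nu\rho}W^c_{\rho\mu}\,,\qquad
h\equiv\frac{\lambda g^2}{16\pi^2M_W^2}\,.
\ee
The ladder kernel is one $W$ exchange between this vertex and the ordinary
gauge vertex of a massless left-handed lepton. Each leg of the anomalous
vertex carries the Pauli--Villars factor $f(p^2)=\Lambda^2/(p^2+\Lambda^2)$
prescribed in~\cite{Arb}. We treat $h$ as an independent parameter and
allow $0\le M_W<\Lambda$ in the propagators. The case $M_W=0$ is the
approximation made in~\cite{Arb}.

All momenta are Euclidean. We write four-vectors as quaternions, with units
$1$ and $e_l=-i\sigma_l$, so that they act on Weyl spinors. For boson
momenta $p,q$ and polarizations $a,b$, contraction of the triple vertex
gives
\be
v(a,b)=[\,p\wedge a,\;q\wedge b\,]\,k\,,\qquad
p\wedge a=pa^T-ap^T,\quad k=q-p\,. \label{v}
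\ee
The vertex is transverse in every leg, so the longitudinal parts of the
propagators drop out. After removing the factor $f(p^2)$ from the amputated
wave function $\phi_\mu$, we have at total momentum $P$
\be
a\cdot\phi(p)=-\frac{c_Ih}{2\pi^2}\int
\frac{d^4q\,f^2(q^2)}{q^2+M_W^2}\,\Delta(k^2)
\sum_b v(a,b)\,(q-P)^{-1}\,b\cdot\phi(q)\,. \label{BS}
\ee
Here $\Delta(k^2)=f(k^2)/(k^2+M_W^2)$, the isospin factors are $c_{3/2}=1$
and $c_{1/2}=-2$, and $b$ runs over an orthonormal basis transverse to $q$.
The sign of $\lambda$ is defined as in~\cite{Arb}. We look for solutions
with $|\phi(p)|\le C|p|$. Since $|v|\le2|p||q||k|$ and $\Delta\le1/k^2$,
one iteration of (\ref{BS}) shows that such solutions are also bounded.

Consider first $P=0$, where the $O(4)$ expansion~\cite{WC} applies. Put
$r=|p|$, $r'=|q|$, $\rho=\min(r/r',r'/r)$ and $\Omega=(p/r)(q/r')^{-1}$.
Choose the frames $a_i=\bar e_i\,p/r$ and $b_l=\bar e_l\,q/r'$, and let
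$U_i=a_i\cdot\phi$. For $b\perp q$ and any vector $z$ one has
$(q\wedge b)z=\frac12(q\bar b\,z+z\,\bar bq)$. Left and right
multiplications commute, and $kq^{-1}=(r'-r\Omega)/r'$. Hence (\ref{v})
becomes
\begin{align}
v(a_i,b_l)\,q^{-1}&=\frac r2\Bigl[(e_i\times e_l)(r'-r\Omega)
-(r'-r\Omega)(\Omega^{-1}e_i\Omega\times e_l)\Bigr]\nonumber\\
&=\frac r2\Bigl[T\,(r'-r\Omega)-(r'-r\Omega)\,R(\Omega)\,T\Bigr]_{il}\,.
\label{ker}
\end{align}
Here $R(\Omega)$ is the rotation belonging to $\Omega$, and
$T=\sigma\cdot S$, where $S$ is the spin one operator acting on the index
$i$. The eigenvalues of $T$ are $1$ and $-2$, so $T^2=2-T$.

The angular integral is now a convolution on $SU(2)$. Let $L$ generate left
multiplications of $p/r$, and let $J=L+S+\sigma/2$. Right multiplications
act on the $U_i$ as on scalars, with angular momentum $j=|L|$. The equation
splits into channels $(J,j)$, each containing the spins
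$|J-j|,\dots,J+j$.

Convolution with $\Delta(k^2)$, using the normalized measure on the sphere,
multiplies a harmonic with $j=n/2$ by a function $m_n(r,r')$. Write $m(X)$
for the operator equal to $m_n$ where the angular momentum $X$ has the
value $n/2$. If $\Delta$ is accompanied by a representation
$Q(\Omega)=Q(p/r)Q(q/r')^{-1}$, the convolution is conjugated by $Q$, and
this adds the spin of $Q$ to $L$. The four terms of (\ref{ker}) contain
$Q=1,\ \Omega,\ R$ and $\Omega R$. Therefore
\be
U=-\frac{c_Ih}{2}\,NU\,, \label{UN}
\ee
\be
N(r,r')=\frac r2\Bigl[r'\,T\,m(L)-r\,T\,m(L+\tfrac\sigma2)
-r'\,m(L+S)\,T+r\,T\,m(J)\Bigr]. \label{N}
\ee
All radial kernels act with the finite measure
$d\mu=y f^2(y)\,dy/(y+M_W^2)$, where $y=r'^2$.

Only the differences $K_n=\frac12rr'(m_n-m_{n+2})$ will enter. To find
them, define $0<\zeta\le\rho$ by $\zeta+1/\zeta=(r^2+r'^2+\tau)/rr'$. The
Gegenbauer expansion of $1/(k^2+\tau)$ has
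$m_n=\zeta^{n+1}/[(n+1)rr']$. Our $\Delta$ is a positive superposition of
the functions $(k^2+\tau)^{-2}$, so differentiation in $\tau$ gives
\be
K_n(r,r')=\frac{\Lambda^2}{\Lambda^2-M_W^2}
\int_{M_W^2}^{\Lambda^2}\frac{\zeta^{n+2}}{2rr'}\,d\tau\,. \label{Kn}
\ee
With $\vartheta$ the angle between $p$ and $q$, we obtain
\be
0<K_{n+1}<\rho K_n\,,\qquad
K_0=\tfrac23\,rr'\,\la\sin^2\vartheta\;\Delta\ra\le\rho/2\,. \label{ineq}
\ee
Each $K_n$ is also nonnegative as an operator. Indeed, $\zeta/rr'$ is the
angular average of $1/(k^2+\tau)$, whose Fourier transform is positive.
Thus $\zeta$ is a positive definite kernel, and by Schur's product theorem
so are its powers.

In the channels with a single radial function, (\ref{N}) gives
\begin{align}
N_{(\frac12,0)}&=-2K_0\,,&
N_{(0,\frac12)}&=-2\frac r{r'}K_0\,, \label{low}\\
N_{(\frac{n+3}2,\frac n2)}&=K_n-\frac r{r'}K_{n+1}\,,&
N_{(\frac n2,\frac{n+3}2)}&=\frac r{r'}K_n-K_{n+1}\,,\quad n\ge0\,.
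\label{str}
\end{align}
For $\Lambda=\infty$ and $M_W=0$ we have $K_0=\rho/2-\rho^3/6$. With
$U=rF_1$ and $U=r^2F_2$, the kernels (\ref{low}) then reproduce Eq.~(6)
of~\cite{Arb}, coefficient included.

The remaining channels have two radial functions. For $j=n/2$,
$J=j+\frac12$ and $n\ge1$, use the basis
$|L_z,S_z,\sigma_z\ra=|j,1,-\ra$, $|j,0,+\ra$, $|j-1,1,+\ra$. In this
basis
$$
T=\begin{pmatrix}-1&\sqrt2&0\\ \sqrt2&0&0\\0&0&1\end{pmatrix},\quad
\alpha=\frac{(\sqrt n,\,0,\,-1)}{\sqrt{n+1}}\,,\quad
\beta=\frac{(n+2,\,-\sqrt2,\,-\sqrt n)}{\sqrt{(n+2)(n+3)}}\,.
$$
The unit vectors $\alpha$ and $\beta$ span the channel. The first has
$|L+\sigma/2|=(n-1)/2$ and the second has $|L+S|=(n+2)/2$. They satisfy
\begin{gather}
\la\alpha|\beta\ra=-\la\alpha|T|\beta\ra=\omega\,,\qquad
\omega^2=\frac{n(n+3)}{(n+1)(n+2)}\,,\nonumber\\
-\la\beta|T|\beta\ra=a_n=\frac{n+4}{n+2}\,,\qquad
-\la\alpha|T|\alpha\ra=b_n=\frac{n-1}{n+1}\,. \label{ab}
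\end{gather}
This two-dimensional space is the space of invariants of the four angular
momenta $j,1,\frac12,J$. The same vectors therefore describe the channel
with $J$ and $j$ interchanged, except that $L+\sigma/2$ and $L+S$ exchange
roles. From (\ref{N}),
\begin{align}
N_{(\frac{n+1}2,\frac n2)}&=K_n\,|\beta\ra\la\beta|T
-\frac r{r'}K_{n-1}\,T|\alpha\ra\la\alpha|\,,\nonumber\\
N_{(\frac n2,\frac{n+1}2)}&=\frac r{r'}K_n\,T|\beta\ra\la\beta|
-K_{n-1}\,|\alpha\ra\la\alpha|T\,. \label{mix}
\end{align}
This completes the list of channels. All the kernels are bounded. In each
pair the substitution $U\to rU$ turns one kernel into the transpose of the
other, so it suffices to bound the eigenvalues of one of them.

We now determine which channel binds first. By (\ref{UN}), a solution at
real $h$ requires a real eigenvalue $\kappa=-2/(c_Ih)$ of $N$. We use
Jentzsch's theorem~\cite{Jen}: the spectral radius of a bounded, strictly
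positive kernel on a finite measure space is a simple positive eigenvalue
with a positive eigenfunction. For $K_0$, denote this eigenvalue by
$\kappa_0$ and the eigenfunction by $rF(r)$. By (\ref{ineq}), $F$ and
$r^2F$ are bounded.

In the channels (\ref{low}) the eigenvalues lie in $[-2\kappa_0,0]$, and
the lower end is attained. The first kernel in (\ref{str}) lies strictly
between $0$ and $K_0$, so it has a positive eigenvalue. Integrating
$|\kappa||U|<K_0|U|$ against $rF$ shows that all its eigenvalues have
$|\kappa|<\kappa_0$.

For the second kernel in (\ref{mix}), put $A=(r/r')K_n$, $B=K_{n-1}$,
$X=\la\beta|U\ra$ and $Y=\la\alpha|T|U\ra$. We have $\|A\|\le\kappa_0$ and
$0\le B\le\kappa_0$. By (\ref{ab}) the eigenvalue problem is
$$
\kappa X=-a_nAX-\omega BY\,,\qquad \kappa Y=3\omega AX+b_nBY\,.
$$
For real $\kappa$ with $|\kappa|\ge\kappa_0$ we can eliminate $Y$:
\be
\kappa X=-HAX\,,\qquad H=a_n+3\omega^2B\,(\kappa-b_nB)^{-1}. \label{H}
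\ee
If $\kappa\le-2\kappa_0$, then $a_n-\frac32\le H\le a_n$. Hence
$\|H\|\le\frac53$, and (\ref{H}) forces $X=0$.

If $\kappa\ge\kappa_0$, then
\be
a_n\le H\le a_n+\frac{3\omega^2}{1-b_n}
=\frac{(n+1)(3n+8)}{2(n+2)}<(n+1)^2. \label{Hb}
\ee
The symmetric part of $A$ has the kernel $K_n+(1-\rho)^2K_n/(2\rho)$. Its
second term is nonnegative and at most
$$
\tfrac12\rho^{n-1}(1-\rho)^2K_0\le 2K_0/(n+1)^2 .
$$
That term therefore differs from the nonnegative operator $K_0/(n+1)^2$ by
a kernel of modulus at most $K_0/(n+1)^2$. It follows that
$$
{\rm Re}\,\la X,AX\ra\ge-\kappa_0\|X\|^2/(n+1)^2 .
$$
But (\ref{H}) gives $\la X,AX\ra=-\kappa\la X,H^{-1}X\ra$, which by
(\ref{Hb}) is smaller than this unless $X=0$. In both cases $X=Y=0$, and so
$U=0$.

Thus all real eigenvalues of $N$ lie in $[-2\kappa_0,\kappa_0)$, and
$-2\kappa_0$ occurs only in (\ref{low}). With $h_c=1/\kappa_0$ we have our
first result.

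\medskip\noindent
{\it For $-h_c/2<h<h_c$, Eq.~(\ref{BS}) has no solution at $P=0$, for any
spin or isospin. At $h=h_c$ its only solutions have $I=3/2$ and spin $1/2$.
At $h=-h_c/2$ its only solutions have $I=1/2$ and spin $1/2$. At both ends
they are $U_1=rF$ in the channel $(\frac12,0)$ and $U_2=r^2F$ in the channel
$(0,\frac12)$. For each $n\ge0$ there is also a coupling $h>h_c$ with an
$I=1/2$ solution containing the spins $\frac32,\dots,n+\frac32$.}
\medskip

In the setting of~\cite{Arb}, $\Lambda=\infty$ and $M_W=0$, the last family
can be found in closed form. Put $\eta=(n+1)/2$ and $x=r^2$. For
$|{\rm Re}\,z|<\eta$, the first kernel in (\ref{str}) maps $y^{z-1}$ to
$\Sigma(z)x^z$, where
$$
\Sigma(z)=\frac{z+3\eta+2}
{2(\eta-z)(\eta+1-z)(\eta+2-z)(\eta+z)(\eta+1+z)}\,.
$$
The function
$$
\Phi(z)=\frac{\Gamma(\eta-z)\Gamma(\eta+1-z)\Gamma(\eta+2-z)
\Gamma(3\eta+3+z)}{\Gamma(\eta+1+z)\Gamma(\eta+2+z)}
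$$
obeys $\Phi(z+1)=2\Sigma(z+1)\Phi(z)$. It decreases exponentially along
vertical lines and has no poles to the left of $z=\eta$. Integrate
$\Phi(z)(hx/2)^z$ along ${\rm Re}\,z=-1$. A unit shift of the contour shows
that the resulting Meijer function
\be
U=G^{31}_{15}\left(\frac{hx}2\,\left|\begin{array}{c}-3\eta-2\\
\eta,\ \eta+1,\ \eta+2,\ -\eta,\ -\eta-1\end{array}\right.\right)
\ee
solves the $I=1/2$ equation for every $h>0$. It is $O(r^{n+1})$ at the
origin and falls faster than any power at infinity. The absence of $I=1/2$
for $\lambda>0$, found in~\cite{Arb}, is therefore a property of the two
structures kept there.

Next we bound $h_c$. The eigenvalue $\kappa_0$ does not exceed the trace of
$K_0$, which by (\ref{ineq}) is largest at $M_W=0$. In that case
$K_0(r,r)=\frac13-\frac12\zeta+\frac16\zeta^3$ with
$r^2=\Lambda^2\zeta/(1-\zeta)^2$. An integration by parts gives
\be
\kappa_0\le\frac{\Lambda^2}2\int_0^1
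\frac{\zeta(1-\zeta^2)}{1-\zeta+\zeta^2}\,d\zeta
=\Bigl(\frac{\pi}{2\sqrt3}-\frac34\Bigr)\Lambda^2,
\qquad h_c\Lambda^2>6.37\,. \label{hc}
\ee

We turn to the normalization and to $P\ne0$. Take $I=3/2$; the equation for
$I=1/2$ follows by $h\to-2h$. Let $P$ be the real quaternion $\ep$, so that
the invariant mass squared is $s=-\ep^2$. In terms of
$u=\phi/(p^2+M_W^2)^{1/2}$, Eq.~(\ref{BS}) reads
\be
\nu u=\cV D_\ep u\,,\qquad \nu=h_c/h\,,\quad D_\ep=(q-\ep)^{-1},\quad
\cV=Vf^2, \label{nu}
\ee
where $|V(p,q)|\le C|k|\Delta(k^2)$.

The function $|k|\Delta$ belongs to $L^3(\mathbb R^4)$, so by Young's
inequality $V$ maps $L^{6/5}$ into $L^6$. The multiplier $f^2D_\ep$ is
continuously differentiable in $\ep$ with values in $L^{3/2}$, and
continuous with values in $L^2\cap L^3$. Hence $\cV D_\ep$ is a $C^1$ family
of operators on $L^6$. These operators are compact, being norm limits of
bounded kernels of compact support. By H\"older's inequality, their
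generalized eigenvectors with $\nu\neq0$ obey $|\phi|\le C|p|$. Our first
result then shows that $\nu=1$ is a semisimple eigenvalue at $\ep=0$ and
occurs only for spin $1/2$. Fix this spin and its projection. Two
eigenvectors $u_1,u_2$ remain, corresponding to $U_1,U_2$. We put
$\chi_i=q^{-1}u_i$, so that $\cV\chi_i=u_i$.

Let $\Theta$ be the reflection $a\cdot(\Theta\chi)(q)=\bar a\cdot\chi(\bar q)$,
which leaves the spinor index alone. Introduce
\be
[\chi,\chi']=\int d^4q\,f^2\,(\Theta\chi)^\dagger\chi'\,,\qquad
\|\chi\|^2=\int d^4q\,f^2\,|\chi|^2.
\ee
The first form is Hermitian but indefinite. The operators $q$, $D_\ep$ and
$\cV$ are symmetric with respect to it. For $\cV$ this holds because
(\ref{v}) is unchanged under $(p,a)\leftrightarrow(q,b)$, while the
reflection turns it into its Hermitian conjugate. Since $\cV$ does not
depend on $\ep$, the BS norm~\cite{Nak} of $u_i$ is proportional to
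$[u_i,\partial_\ep D_\ep u_i]_{\ep=0}=[\chi_i,\chi_i]$.

To evaluate such products, label the transverse vector harmonics by
$\{\ell,j\}$, where $\ell=|L+S|$ does not include the lepton spin. The
reflection $\Theta$ interchanges $\ell$ and $j$. If $U$ belongs to the
channel $(J,j)$, then $q^{-1}U$ has $\ell=J$. Its orbital angular momentum
is the value of $|L+\sigma/2|$ in $U$, and this couples with the lepton spin
to $j$. The harmonic content is thus
$$
u_1:\{1,0\}\,,\qquad u_2:\{\tfrac12,\tfrac12\}\,,\qquad
\chi_1:\{\tfrac12,\tfrac12\}\,,\qquad \chi_2:\{0,1\}\,.
$$
Orthogonality of the harmonics gives
\be
[\chi_2,\chi_2]=[\chi_1,\chi_2]=0\,,\qquad
[\chi_1,u_1]=[\chi_2,u_2]=0\,. \label{zero}
\ee
The functions $\Theta\chi_2$ and $u_1$ have the same angular dependence and
positive radial parts. With a suitable choice of phase, therefore,
$[\chi_2,u_1]=[\chi_1,u_2]=G>0$.

We see that {\it the solution $U_2$ has zero norm, for all $M_W$ and
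$\Lambda$}. The same angular cancellation is familiar from the vanishing of
the one-loop fermion wave function renormalization in the Landau gauge.
In~\cite{Arb} this norm came out nonzero because a dependence on $P$ was
assumed for the vertex and was differentiated together with the propagator.
With two nonzero norms the eigenvalue $\nu=1$ would split linearly in $\ep$,
as it does for a Dirac particle. Here we must go to third order.

We use Feshbach's projection method; for the perturbation theory of isolated
eigenvalues see~\cite{Kato}. The spectral projection for $\nu=1$ is
$\Pi u=(u_1[\chi_2,u]+u_2[\chi_1,u])/G$. The operator $\cV_1=(1-\Pi)\cV$ is
symmetric and annihilates $\chi_1$ and $\chi_2$. For $(\ep,\nu)$ near
$(0,1)$, the operator $q-\ep-\cV_1/\nu$ has the inverse
$$
\cG=D_\ep+D_\ep(\nu-\cV_1D_\ep)^{-1}\cV_1D_\ep\,.
$$
Write $\Pi u=q\chi_0$ and $\chi=D_\ep u$. The $(1-\Pi)$ component of
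(\ref{nu}) gives $\chi=\chi_0+\ep\,\cG\chi_0$. The $\Pi$ component gives
$\nu[\chi_i,u]=[u_i,\chi]=[\chi_i,u]+\ep[\chi_i,\chi]$. The eigenvalues near
$1$ are consequently the roots of
\be
\det\Bigl((\nu-1)[\chi_i,u_l]-\ep\,[\chi_i,\chi_l]
-\ep^2[\chi_i,\cG\chi_l]\Bigr)_{i,l=1,2}=0\,. \label{det}
\ee
The bounds on $F$ give $\chi_1\in L^3$ and $\chi_2\in L^3\cap L^6$. By the
properties of $f^2D_\ep$ listed above, all the $[\chi_i,\cG\chi_l]$ are
continuous in $\ep$ and analytic in $\nu$, and $[\chi_2,\cG\chi_2]$ is $C^1$.
Let $\psi=\cG\chi_2$ at $\ep=0$, $\nu=1$. Since $\partial_\ep\cG=\cG^2$,
\be
[\chi_2,\cG\chi_2]=[\chi_2,\psi]+\ep\,[\psi,\psi]+o(\ep)+O(\nu-1)\,.
\label{G22}
\ee

The radial form of $\psi$ will not be needed. Regarded as a source, $\chi_2$
belongs to the channel $(\frac12,1)$, and so does $q\psi$. Hence $\psi$ is
the sum of a part $\psi_0$ of type $\{\frac12,\frac12\}$ and a part of type
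$\{\frac12,\frac32\}$. It follows that $[\chi_2,\psi]=0$, and that only
$\psi_0$ contributes to $[\psi,\psi]$ and to $\gamma\equiv[\chi_1,\psi]$.

A harmonic of type $\{\frac12,\frac12\}$ is the transverse part of a constant
four-vector, and $\Theta$ conjugates that vector. So $\Theta$ is minus the
permutation of the two spins $\ell$ and $j$. The lepton spin couples with
$j$ to $0$ in $\chi_1$ and to $1$ in $\psi_0$. On these two states of total
spin $1/2$, recoupling gives
$$
\Theta=\frac12\begin{pmatrix}-1&\sqrt3\\ \sqrt3&1\end{pmatrix}.
$$
With $Z=\|\chi_1\|\,\|\psi_0\|$, and the Schwarz inequality for the radial
integral, we obtain
\be
[\chi_1,\chi_1]=-\tfrac12\|\chi_1\|^2,\qquad
[\psi,\psi]=\tfrac12\|\psi_0\|^2,\qquad
|\gamma|\le\tfrac{\sqrt3}2\,Z\,. \label{signs}
\ee

We must check that $Z\ne0$. The radial function $U$ corresponding to $q\psi$
satisfies $U+\frac12h_cN_{(\frac12,1)}U=c\,rF\,\alpha$ with $c\ne0$. Suppose
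that $\psi_0=0$. Then $U$ has $|L+\sigma/2|=\frac32$, that is,
$U=X(r)\beta$. For $n=1$, Eq.~(\ref{ab}) gives
$T\beta=-3\beta+2\omega\alpha$. The components along $\beta$ and $\alpha$
then yield
$$
X=\tfrac32h_c\,AX\,,\qquad
\omega\bigl(\tfrac23+\tfrac12h_cK_0\bigr)X=c\,rF\,.
$$
As $K_0\ge0$, the second equation makes $X$ a nonzero multiple of $rF$. The
first becomes $F=\frac32h_cK_1F$. Since $K_1\le\rho^2/2$, this implies
$F(r)\to0$ as $r\to0$. On the other hand,
$$
F(r)=\tfrac23h_c\int d\mu\;r'^2\,\la\sin^2\vartheta\;\Delta\ra\,F(r')
$$
has a positive lower limit at $r=0$, by Fatou's lemma. This contradiction
shows that $Z>0$.

Now put $\nu=1+t\ep^2$ in (\ref{det}) and use
(\ref{zero}), (\ref{G22}) and (\ref{signs}). The diagonal entries are
$\frac12\ep\|\chi_1\|^2+O(\ep^2)$ and $-\frac12\ep^3\|\psi_0\|^2+o(\ep^3)$.
The off-diagonal entries are $\ep^2(tG-\gamma)$ and $\ep^2(tG-\gamma^*)$, up
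to $o(\ep^2)$. Divided by $-\ep^4$, the determinant tends to
$(tG-\gamma)(tG-\gamma^*)+Z^2/4$, locally uniformly in $t$. By Hurwitz's
theorem the two eigenvalues are
\be
\nu_\pm=1-t_\pm s+o(s)\,,\qquad
t_\pm=\frac{{\rm Re}\,\gamma\pm i\sqrt{({\rm Im}\,\gamma)^2+Z^2/4}}{G}\,.
\label{t}
\ee
They are complex conjugates, because the determinant is real for real $\nu$
and $\ep$. Moreover $G^2|t_\pm|^2=|\gamma|^2+Z^2/4\le Z^2$, so that
\be
|{\rm Im}\,t_\pm|\ge\tfrac12|t_\pm|>0\,. \label{angle}
\ee

So far $s$ is negative, and it remains to continue (\ref{t}) to complex
values. For $M_W>0$, shift $p$ and $q$ by $\ep$. This does not change the
spectrum, and it moves $\ep$ from the lepton propagator to the boson lines.
The new kernel is analytic for complex $|\ep|<M_W/2$ and obeys the same
bounds. The sum and the product of $\nu_\pm$ are therefore analytic in $\ep$
near zero, and they are even by $O(4)$ invariance. Their discriminant is
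$(t_+-t_-)^2s^2(1+O(s))$. Thus each $\nu_\pm$ is analytic in $s$, and
(\ref{t}) holds in a full disc around $s=0$.

For $M_W=0$ the threshold is at $s=0$, and we continue by
dilation~\cite{AC}. Replacing $\ep$ by $e^\theta\ep$ is equivalent to
replacing $(h_c,\Lambda)$ by $(e^{2\theta}h_c,\,e^{-\theta}\Lambda)$ in
$\cV$. The resulting kernel is analytic for $|{\rm Im}\,\theta|<\pi/2$ and
obeys the same bounds, locally uniformly in $\theta$. It defines the
equation at $s=-e^{2\theta}\ep^2$, that is, on the physical sheet. At
$\ep=0$ the eigenvalues in each channel are independent of real $\theta$,
and hence of all $\theta$. The reduction to (\ref{det}) can thus be
repeated, with the left vectors $\chi_i$ taken at $\theta^*$. The zeros
(\ref{zero}) and $[\chi_2,\psi]=0$ persist, since their origin is angular.
Equation (\ref{det}) takes the form
$$
\bigl(\nu-1+O(\ep^2)\bigr)\bigl(\nu-1+O(\ep^2)\bigr)
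=O(\ep^4)+O\bigl(\ep^3(\nu-1)\bigr),
$$
whence $\nu_\pm-1=O(\ep^2)$. The sum and the product of
$(\nu_\pm-1)/(e^{2\theta}\ep^2)$ are then analytic in $\theta$ and locally
bounded as $\ep\to0$. They converge for real $\theta$, so by Vitali's theorem
they converge in the whole strip. Hence (\ref{t}) holds uniformly in every
sector $\delta\le\arg s\le2\pi-\delta$.

The amplitude $(\nu-\cV D_\ep)^{-1}V$ has a pole where $\nu_\pm(s)=h_c/h$.
Applying Rouch\'e's theorem to (\ref{t}), and using (\ref{angle}), we reach
our main result.

\medskip\noindent
{\it Let $0\le M_W<\Lambda$, and let $h$ tend to $h_c$ from either side. The
ladder amplitude with $I=3/2$ and spin $1/2$ has two complex conjugate poles
on the physical sheet,
\be
s_\pm=\frac{1-h_c/h}{t_\pm}\,\bigl(1+o(1)\bigr)\,,\qquad
|{\rm Im}\,s_\pm|\ge\bigl(\tfrac12-o(1)\bigr)|s_\pm|\,. \label{main}
\ee
For $M_W>0$ there is no other pole, of any spin or isospin, in a fixed disc
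around $s=0$. For $M_W=0$ the same is true in a fixed neighbourhood of $s=0$
within each sector $\delta\le\arg s\le2\pi-\delta$, $0<\delta<\pi/6$. As
$h\to-h_c/2$, these statements hold for $I=1/2$, with $h$ replaced by
$-2h$.}
\medskip

A bound state would lie on the real axis, and a resonance on an unphysical
sheet. The poles (\ref{main}) are neither. Tuning the coupling towards its
critical value makes them light, but keeps them asymptotically at least
$30^\circ$ away from the real axis.

We come finally to the numbers. For $g=0.65$ and $M_W=80.4$ GeV, the bound
(\ref{hc}) means that the critical value of $\lambda$ satisfies
\be
\lambda_c>2380\,M_W^2/\Lambda^2 .
\ee
For $\Lambda=5$ TeV this is $\lambda_c>0.61$. At the value $\lambda=0.5$,
used with this cut-off in~\cite{Arb} to compute the width and the HERA cross
section, the equation with form factors has no zero-mass solution in any
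channel. The CMS measurement of $W\gamma$ production gives
$|\lambda|<0.0035$ at 95\% confidence level~\cite{CMS}. A zero-mass solution
then requires
\be
\Lambda>66\ {\rm TeV}\quad(\lambda>0)\,,\qquad
\Lambda>46\ {\rm TeV}\quad(\lambda<0)\,.
\ee

These conclusions concern the ladder equation of~\cite{Arb}, with bare
propagators and with the anomalous vertex as the only boson self-coupling in
the kernel. We have not examined unphysical sheets, or poles with
$|s|\sim\Lambda^2$, and we do not constrain $I=3/2$ leptons of a different
origin. Complex poles on the physical sheet are incompatible with the usual
spectral representation, so the ladder approximation fails just where it
would have to produce a light state. A derivation of a light excited lepton
from the triple vertex would need further terms that remove the zero norm
in~(\ref{zero}).

\end{document}
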